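\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{rohlin}{Rohlin Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\Aut}{Aut}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}

\begin{document}
\title{A short proof that orbit equivalence classes of free group actions are weakly dense}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bowen showed that every action of a countable free group on a standard non-atomic probability space, preserving the measure, is a weak limit of actions orbit-equivalent to any given essentially free one. We give a short proof whose only input from ergodic theory is the Rohlin Lemma.
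\end{abstract}

\section{Introduction}

This note gives an elementary proof of a theorem of L. Bowen on how orbit-equivalence classes sit inside the space of actions of a free group. We set up notation first and then discuss earlier work.

Throughout, $(X,\mu)$ is the interval $[0,1)$ with Lebesgue measure. Nothing is lost, since all standard non-atomic probability spaces are isomorphic. We write $\Aut(X,\mu)$ for the group of measure-preserving Borel bijections of $X$ modulo null sets, equipped with the weak topology (\S\ref{sec:weak}). An {\em action} of a countable group $G$ is a homomorphism $g\mapsto a_g$ from $G$ to $\Aut(X,\mu)$. The actions form a space $A(G,X,\mu)$, with the topology of pointwise convergence on $G$. An action $a$ is {\em essentially free} if the fixed points of $a_g$ form a null set for each $g\neq e$. In that case, for every $g$ of infinite order, $a_g$ is {\em aperiodic}: almost all of its orbits are infinite.

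\subsubsection*{Weak containment}

An action $a$ {\em weakly contains} $b$ if $b$ is a limit of conjugates $TaT^{-1}$ with $T\in\Aut(X,\mu)$ \cite{Ke10}. By the conjugacy lemma of Halmos \cite{Ha56}, an essentially free action of $\mathbb{Z}$ weakly contains every other action. This fails for non-abelian free groups. For instance, the conjugates of a Bernoulli shift accumulate only at ergodic actions (see the introduction of \cite{Bo15}).

\subsubsection*{Orbit-equivalence}

The {\em orbit-equivalence class} $[a]_{OE}$ consists of the actions $c$ for which some $T\in\Aut(X,\mu)$ maps the $a$-orbit of $x$ onto the $c$-orbit of $Tx$ for almost every $x$. The essentially free ergodic actions of a non-abelian free group fall into uncountably many such classes \cite{GP05}. Nevertheless, each class is dense.

\subsubsection*{Results}

We prove the following statement, which is \cite[Theorem 1.1]{Bo15}.

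\begin{thm}[Bowen]\label{thm:main}
If $G$ is a free group of finite or countably infinite rank and $a\in A(G,X,\mu)$ is essentially free, then $[a]_{OE}$ is dense in $A(G,X,\mu)$.
\end{thm}

Bowen's proof starts from the Ab\'ert--Weiss theorem that essentially free actions weakly contain Bernoulli shifts \cite{AW13}. From it he obtains a partition which is nearly equidistributed in most ergodic components of each generator. He then reorders orbit segments to realize rounded versions of prescribed couplings, using the pointwise ergodic theorem and Kac's theorem. A separate argument passes from the statistics of the generators to weak approximation.

T. Moriyama \cite{Mo19} extended the theorem to free products of infinite abelian groups. His proof also uses the Ab\'ert--Weiss theorem and the ergodic decomposition. It makes the target action ergodic on each free factor, applies the mean ergodic theorem to both actions, and matches their Rohlin towers following Foreman and Weiss \cite{FW04}. For ergodic $a$ there is a third route: a theorem of Miller and Tserunyan \cite[Theorem 1.3]{MT17}, recently strengthened by Wr\'obel \cite{Wr26}, reduces the problem to the case of ergodic generators treated in \cite[Theorem 1.4]{Bo15}.

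The proof below needs none of these results. Its inputs are the Rohlin Lemma for one transformation and the weak law of large numbers for independent variables. Two observations account for the saving.
\begin{itemize}
\item After a random shuffle of the interval $X$, a column of a Rohlin tower looks like an independent sample from $\mu$.
\item Let $R\in\Aut(X,\mu)$ be arbitrary and fix a finite coloring of $X$. A large independent sample can usually be ordered so that nearly every point $y$ is followed by a point with the color of $Ry$.
\end{itemize}
In the second observation each point prescribes the color of its own successor. So there is no coupling to round, $R$ need not be ergodic, and the result is directly an approximation in the weak topology.

Several ideas are borrowed. The plan of equidistributing first and then reordering the orbits of each generator separately is Bowen's. Conjugating by a permutation of tower columns appears in \cite{Mo19}, which follows \cite{FW04}; the coloring in Lemma \ref{lem:weak} is also used in \cite{Mo19}. Our shuffle is a variant of the random coloring of a fine partition in \cite{AW13}. The count in Lemma \ref{lem:chains} is the classical way of splitting a directed graph into few trails, and a related minimality argument occurs in the proof of \cite[Lemma 3.1]{Bo15}.

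\begin{remark}
Let $S$ be a free generating set of $G$. The proof uses only that $a_s$ is aperiodic for each $s\in S$, so Theorem \ref{thm:main} holds under this weaker hypothesis.
\end{remark}

\begin{remark}
Up to one conjugation, our approximating actions arise by replacing each $a_s$, $s\in S$, with a transformation $a'_s$ having the same orbits. They are essentially free when $a$ is. Indeed, a nonzero power of $a'_s$ moves almost every point by some nonzero power of $a_s$. Hence a nontrivial reduced word in the $a'_s$ moves almost every point by some nontrivial reduced word in the $a_s$.
\end{remark}

\subsection{A special case}

The following example shows the role of each step; it is not used later. Color the two halves of $X$ red and blue, and suppose that each generator of the target action exchanges them. We then want generators that change the color of almost all points.

Cut the orbits of $a_s$ into long segments. A segment with about equally many red and blue points can be reordered so that the colors alternate nearly everywhere. But the segments might all be monochromatic, since the red half could be $a_s$-invariant. So we first chop $X$ into tiny intervals and shuffle them at random. The colors along a segment now resemble tosses of a fair coin, and most segments can be reordered as required. The same shuffle serves for finitely many generators at once. This matters, because an orbit-equivalence must use a single map for all of them.

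\section{The weak topology}\label{sec:weak}

A basic weak neighborhood of $U\in\Aut(X,\mu)$ is specified by $\epsilon>0$ and a finite family $\cC$ of Borel sets. It consists of all $U'$ with $\mu(U'A\vartriangle UA)<\epsilon$ for every $A\in\cC$. With this topology $\Aut(X,\mu)$ is a topological group \cite[\S1]{Ke10}. By a {\em coloring} we mean a Borel map $\phi$ from $X$ to a finite set $\cA$.

\begin{lem}\label{lem:weak}
Let $S$ generate $G$ and let $O$ be a neighborhood of $b\in A(G,X,\mu)$. There are a finite set $F\subset S$, a coloring $\phi$ and $\delta>0$ such that $O$ contains every action $c$ satisfying
$$\mu(\{x:~\phi(c_sx)\neq\phi(b_sx)\})<\delta\qquad\text{for all }s\in F.$$
\end{lem}

\begin{proof}
Each element of $G$ is a word in $S$, and the group operations of $\Aut(X,\mu)$ are continuous. So there are $\delta>0$, a finite $F\subset S$ and a finite family $\cC$ of Borel sets such that $c\in O$ whenever $\mu(c_sA\vartriangle b_sA)<\delta$ for all $s\in F$ and $A\in\cC$. Let $\phi(y)$ record which of the sets $b_sA$ ($s\in F$, $A\in\cC$) contain $y$. If $\phi(c_sx)=\phi(b_sx)$, then $c_sx\in b_sA$ exactly when $x\in A$. Therefore
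$$\mu(c_sA\vartriangle b_sA)=\mu(A\vartriangle c_s^{-1}b_sA)\le\mu(\{x:~\phi(c_sx)\neq\phi(b_sx)\}).\qedhere$$
\end{proof}

\section{A combinatorial lemma}

Fix a coloring $\phi:X\to\cA$, a number $\epsilon>0$ and a measure-preserving Borel bijection $R$ of $X$. Think of a point $y$ as a domino with left end $\phi(y)$ and right end $\phi(Ry)$. We show that a large random supply of dominoes can be laid in a row with few mismatches.

\begin{defn}
A tuple $(y_1,\ldots,y_N)\in X^N$ is {\em good for $R$} if there is a permutation $\sigma$ of $\{1,\ldots,N\}$ such that
\begin{equation}\label{eq:match}
\phi(y_{\sigma(j+1)})=\phi(Ry_{\sigma(j)})
\end{equation}
for at least $(1-\epsilon)N$ indices $j\in\{1,\ldots,N-1\}$. Otherwise it is {\em bad for $R$}.
\end{defn}

This property depends only on the colors $\phi(y_j)$ and $\phi(Ry_j)$, so the bad tuples form a Borel set.

\begin{lem}\label{lem:chains}
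The $\mu^N$-measure of the set of tuples that are bad for $R$ tends to $0$ as $N\to\infty$.
\end{lem}

\begin{proof}
Fix $(y_1,\ldots,y_N)$. A {\em chain} is a nonempty list of distinct indices $j_1,\ldots,j_l$ with $\phi(y_{j_{t+1}})=\phi(Ry_{j_t})$ for all $t<l$. It {\em starts} at the color $\phi(y_{j_1})$ and {\em ends} at the color $\phi(Ry_{j_l})$. Single indices are chains, so $\{1,\ldots,N\}$ can be partitioned into chains. Take such a partition with the least possible number $r$ of chains. Writing the chains one after another gives a permutation satisfying \eqref{eq:match} for at least $N-r$ indices. So the tuple is good if $r\le\epsilon N$.

For $v\in\cA$, let $p_v$ of these chains start at $v$ and let $q_v$ of them end at $v$. Put $f_v=1_{\{\phi=v\}}-1_{\{\phi=v\}}\circ R$. The sum of $f_v(y_j)$ along a chain telescopes, which gives
$$p_v-q_v=\sum_{j=1}^N f_v(y_j).$$
If $p_v\ge2$ and $q_v\ge1$, a chain ending at $v$ could be joined to a different chain starting at $v$, contradicting minimality. Thus $p_v\le1$ or $q_v=0$, and in both cases $p_v\le1+|p_v-q_v|$. Summing over $v$,
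$$\frac rN\le\frac{|\cA|}N+\sum_{v\in\cA}\Big|\frac1N\sum_{j=1}^Nf_v(y_j)\Big|.$$
Each $f_v$ is bounded, and it has mean zero because $R$ preserves $\mu$. When the $y_j$ are independent with law $\mu$, the right side tends to $0$ in probability by the weak law of large numbers.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

We use the following classical fact (see \cite{Ha56} or \cite[\S7]{KM04}). It does not require ergodicity.

\begin{rohlin}
If $U\in\Aut(X,\mu)$ is aperiodic, $N\ge1$ and $\epsilon>0$, then there is a Borel set $B$ such that $UB,\ldots,U^NB$ are pairwise disjoint and $N\mu(B)>1-\epsilon$.
\end{rohlin}

Next we define the shuffle. Cut $X$ into $m$ equal half-open intervals, rotate each one by a random amount, and permute them at random. Precisely, let $\pi$ be a uniformly random permutation of $\{0,\ldots,m-1\}$ and let $\theta_0,\ldots,\theta_{m-1}$ be uniform in $[0,1)$, all independent. Set
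$$T_m\Big(\frac{i+t}m\Big)=\frac{\pi(i)+\big((t+\theta_i)\bmod1\big)}m,\qquad i\in\{0,\ldots,m-1\},\quad t\in[0,1).$$
Every outcome $T_m$ is a measure-preserving Borel bijection of $X$, and $T_mx$ is jointly Borel in $\pi$, $\theta$ and $x$.

\begin{lem}\label{lem:shuffle}
If $x_1,\ldots,x_N\in X$ are distinct and $E\subset X^N$ is Borel, then
$$\lim_{m\to\infty}\bP\big((T_mx_1,\ldots,T_mx_N)\in E\big)=\mu^N(E).$$
\end{lem}

\begin{proof}
Let $D_m\subset X^N$ be the set of tuples whose entries lie in $N$ different intervals of the subdivision. Then $\mu^N(D_m)\ge1-\binom N2/m\to1$. For all large $m$ we have $(x_1,\ldots,x_N)\in D_m$. For such $m$, the permutation $\pi$ sends these points to a uniformly random list of $N$ different intervals, and the rotations place them independently and uniformly within those intervals. So $(T_mx_1,\ldots,T_mx_N)$ is uniformly distributed on $D_m$. The probability in question is therefore $\mu^N(E\cap D_m)/\mu^N(D_m)$, which tends to $\mu^N(E)$.
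\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $S$ be a free generating set of $G$ and let $O$ be a neighborhood of some $b\in A(G,X,\mu)$. We must find an action $c\in[a]_{OE}\cap O$. Take $F,\phi,\delta$ from Lemma \ref{lem:weak} and fix $0<\epsilon<\min(\delta,1)/3$. Represent each $a_s$ and $b_s$ by a Borel bijection of $X$.

\medskip
\noindent{\bf Step 1: towers.}
For $s\in F$ let $E_s\subset X^N$ be the set of tuples that are bad for $b_s$. By Lemma \ref{lem:chains} we can fix $N$ so that $\sum_{s\in F}\mu^N(E_s)<\epsilon$. Each $a_s$ is aperiodic, so the Rohlin Lemma gives Borel sets $B_s$ ($s\in F$) such that $a_sB_s,\ldots,a_s^NB_s$ are pairwise disjoint and
$$1-\epsilon<N\mu(B_s)\le1.$$

\noindent{\bf Step 2: one shuffle for all towers.}
For a Borel bijection $T$ of $X$, put
$$C_s(T)=\{x\in B_s:~(Ta_sx,\ldots,Ta_s^Nx)\in E_s\}.$$
If $x\in B_s$, the points $a_sx,\ldots,a_s^Nx$ are distinct, so $\bP(x\in C_s(T_m))\to\mu^N(E_s)$ by Lemma \ref{lem:shuffle}. By Fubini's theorem and bounded convergence,
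$$\lim_{m\to\infty}\bE\Big[\sum_{s\in F}N\mu(C_s(T_m))\Big]=\sum_{s\in F}N\mu(B_s)\,\mu^N(E_s)<\epsilon.$$
Hence some outcome $T$ of some $T_m$ has $N\mu(C_s(T))<\epsilon$ for all $s\in F$. Fix this $T$ and let $B'_s=B_s\setminus C_s(T)$. Then $N\mu(B'_s)>1-2\epsilon$.

\medskip
\noindent{\bf Step 3: reordering the columns.}
Let $s\in F$. For $x\in B'_s$, the tuple $(Ta_sx,\ldots,Ta_s^Nx)$ is good for $b_s$. Let $\sigma_x$ be the lexicographically first permutation that witnesses this; it is a Borel function of $x$. Define $V_s:X\to X$ by
$$V_s(a_s^jx)=a_s^{\sigma_x(j)}x\qquad(x\in B'_s,\ 1\le j\le N),$$
and let $V_s$ fix all other points. This is a bijection, and it agrees with a power of $a_s$ on each piece of a finite Borel partition, so it preserves $\mu$. It maps every $a_s$-orbit onto itself, so $V_sa_sV_s^{-1}$ has the same orbits as $a_s$. For $s\in S\setminus F$ let $V_s$ be the identity.

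Since $G$ is free on $S$, the formula
$$c_s=(TV_s)\,a_s\,(TV_s)^{-1}\qquad(s\in S)$$
defines an action $c$. For every $s\in S$, the map $T$ sends $a_s$-orbits onto $c_s$-orbits. It therefore sends $a$-orbits onto $c$-orbits, and $c\in[a]_{OE}$.

It remains to check that $c\in O$. Fix $s\in F$ and let $Z=\{y:~\phi(c_sy)=\phi(b_sy)\}$. Given $x\in B'_s$, write $y_j=Ta_s^jx$. Then $y_{\sigma_x(j)}=TV_sa_s^jx$, so
$$c_s\,y_{\sigma_x(j)}=y_{\sigma_x(j+1)}\qquad(1\le j<N).$$
By \eqref{eq:match}, at least $(1-\epsilon)N$ of the points $y_1,\ldots,y_N$ lie in $Z$. The sets $Ta_s^jB'_s$, $1\le j\le N$, are disjoint and the maps $Ta_s^j$ preserve $\mu$. Hence
$$\mu(Z)\ge\int_{B'_s}\sum_{j=1}^N1_Z(Ta_s^jx)\,d\mu(x)\ge(1-\epsilon)N\mu(B'_s)>1-3\epsilon>1-\delta.$$
By Lemma \ref{lem:weak}, $c\in O$.
\end{proof}

\begin{thebibliography}{AW13}

\bibitem[AW13]{AW13} M. Ab\'ert and B. Weiss, {\em Bernoulli actions are weakly contained in any free action}. Ergodic Theory Dynam. Systems 33 (2013), 323--333.

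\bibitem[Bo15]{Bo15} L. Bowen, {\em Weak density of orbit equivalence classes of free group actions}. Groups Geom. Dyn. 9 (2015), 811--830. arXiv:1308.2988.

\bibitem[FW04]{FW04} M. Foreman and B. Weiss, {\em An anti-classification theorem for ergodic measure preserving transformations}. J. Eur. Math. Soc. 6 (2004), 277--292.

\bibitem[GP05]{GP05} D. Gaboriau and S. Popa, {\em An uncountable family of nonorbit equivalent actions of $\mathbb{F}_n$}. J. Amer. Math. Soc. 18 (2005), 547--559.

\bibitem[Ha56]{Ha56} P. R. Halmos, {\em Lectures on ergodic theory}. Mathematical Society of Japan, 1956.

\bibitem[Ke10]{Ke10} A. S. Kechris, {\em Global aspects of ergodic group actions}. Mathematical Surveys and Monographs 160, American Mathematical Society, 2010.

\bibitem[KM04]{KM04} A. S. Kechris and B. D. Miller, {\em Topics in orbit equivalence}. Lecture Notes in Mathematics 1852, Springer, 2004.

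\bibitem[MT17]{MT17} B. D. Miller and A. Tserunyan, {\em Edge sliding and ergodic hyperfinite decomposition}. Preprint, 2017.

\bibitem[Mo19]{Mo19} T. Moriyama, {\em Weak density of orbit equivalence classes and free products of infinite abelian groups}. arXiv:1902.07886.

\bibitem[Wr26]{Wr26} K. Wr\'obel, {\em Orbit equivalence and total weak mixing of free group actions}. arXiv:2608.20165.

\end{thebibliography}
\end{document}
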